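\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\S}{\mathbb S}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\title{Uniqueness of the unbounded component\\ for Gaussian fields with a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

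\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a smooth, stationary and ergodic Gaussian field on $\R^d$. Severo showed that $\{f\geq\ell\}$ and $\{f=\ell\}$ have at most one unbounded component when the spectral density is bounded below near the origin. We prove this, at every level, when the density is bounded below on an arbitrary ball. This covers all integrable covariances and the band-limited random waves. An example shows that the spectral hypothesis cannot be dropped altogether. We also treat the monochromatic random wave, whose spectral measure is singular. In high dimensions, its nodal set has exactly one unbounded component, and uniqueness for $\{f\geq\ell\}$ holds at all levels $\ell\leq(2-o(1))\sqrt d$ and at all but countably many other levels. In every dimension, it holds at all but countably many negative levels.
\end{abstract}

\section{Introduction}\label{sec:intro}

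Throughout, $d\geq2$ and $f$ is a continuous Gaussian field on $\R^d$ that is centered, stationary and ergodic. Its covariance $\kappa$ and spectral measure $\mu$ are related by
$$\kappa(x)\coloneqq\E[f(0)f(x)]=\int e^{ix\cdot\xi}\,d\mu(\xi).$$
We write $\rho$ for the density of the absolutely continuous part of $\mu$. We study the number of unbounded connected components of the excursion set $\{f\geq\ell\}$ and of the level set $\{f=\ell\}$. Set
$$\theta(\ell)\coloneqq\P\big[0\text{ lies in an unbounded component of }\{f\geq\ell\}\big],\qquad \ell_c\coloneqq\sup\{\ell:\theta(\ell)>0\}.$$
The main examples are the \emph{Bargmann--Fock field}, with $\kappa(x)=e^{-|x|^2/2}$; the \emph{band-limited random waves} of Sarnak \& Wigman \cite{SW}, with $\mu$ uniform on a shell $\{r\leq|\xi|\leq1\}$, $0<r<1$; and the \emph{monochromatic random wave}, with $\mu$ equal to the uniform probability measure $\sigma$ on $\S^{d-1}$.

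In the plane, $\ell_c=0$ under weak symmetry and decay assumptions, and planar arguments settle uniqueness at the levels $\ell\neq0$ \cite{MRV}. For $d\geq3$, Duminil-Copin, Rivera, Rodriguez \& Vanneuville \cite{DRRV} proved that $\ell_c>0$ for a class of fields containing the Bargmann--Fock field, and they conjectured uniqueness. Rivera \cite{Riv} proved that $\ell_c\geq\delta>0$ for the monochromatic random wave in large dimensions. The uniqueness conjecture was proved by Severo \cite{Sev}, at every level, under the following assumptions.
\begin{itemize}
\item[I] $\kappa\in C^8$.
\item[II] The vector $(f(0),\nabla f(0))$ has a density on $\R^{d+1}$.
\item[III] $\rho$ is bounded below by a positive constant near the origin.
\end{itemize}
His proof runs the argument of Burton \& Keane \cite{BK}, with insertion tolerance replaced by a Cameron--Martin shift that is non-negative and integrable. Such a shift needs spectrum at the origin, so the method applies to neither kind of random wave, and the monochromatic case is left open in \cite{Sev}. We know of no later work that weakens III. The recent uniqueness theorem of Panagiotis \& Stauffer \cite{PS} concerns monotone functions of an insertion-tolerant process, a structure that is absent here.

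Our first result needs no low frequencies. We replace III by the following weaker assumption, which also implies II.
\begin{itemize}
\item[III$'$] There is an open ball, located anywhere in $\R^d$, on which $1/\rho$ is integrable.
\end{itemize}

\begin{theorem}\label{thm:main}
Assume \textup{I} and \textup{III$'$}. Then for every $\ell\in\R$, almost surely, each of $\{f\geq\ell\}$ and $\{f=\ell\}$ has at most one unbounded component.
\end{theorem}

Assumption III$'$ holds for every non-zero $\kappa\in L^1$, since $\rho$ is then continuous. It holds for the band-limited waves, however thin the shell. It puts no restriction on the singular part of $\mu$. One might hope that I and II alone are enough, but this is false even for positively correlated fields.

\begin{proposition}\label{prop:example}
The field with covariance $\kappa(x)=e^{-x_d^2/2}\big(1+\frac1d\sum_{j<d}\cos x_j\big)>0$ is ergodic and satisfies \textup{I} and \textup{II}. Almost surely, for every $\ell\in\R$, both $\{f\geq\ell\}$ and $\{f=\ell\}$ have infinitely many unbounded components.
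\end{proposition}

The monochromatic random wave has $\rho=0$ and requires different arguments.

\begin{theorem}\label{thm:high}
There is $C_0<\infty$ such that for every $\varepsilon\in(0,1)$ and $d\geq d_0(\varepsilon)$, the monochromatic random wave on $\R^d$ satisfies the following.
\begin{itemize}
\item[(i)] Almost surely, $\{f\geq\ell\}$ has exactly one unbounded component, simultaneously for all $\ell\leq(2-\varepsilon)\sqrt d$.
\item[(ii)] If $|\ell|\leq(2-\varepsilon)\sqrt d$, then almost surely $\{f=\ell\}$ has exactly one unbounded component. In particular this holds for the nodal set.
\item[(iii)] $(2-\varepsilon)\sqrt d\leq\ell_c\leq C_0\sqrt{d\log d}$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:wave}
Let $f$ be the monochromatic random wave in any dimension $d\geq2$, and let $\ell$ be a continuity point of $\theta$. Then $\{f\geq\ell\}$ almost surely has at most one unbounded component in each of the following cases:
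\begin{itemize}
\item[(i)] $\ell<0$;
\item[(ii)] $\ell>0$, and $\{f\geq0\}$ almost surely has at most one unbounded component.
\end{itemize}
\end{theorem}

The function $\theta$ is monotone, so the two theorems combine as follows.

\begin{corollary}
For the monochromatic random wave with $d\geq d_0(\varepsilon)$, the levels $\ell$ at which $\{f\geq\ell\}$ has several unbounded components with positive probability form an at most countable subset of $[(2-\varepsilon)\sqrt d,\,C_0\sqrt{d\log d}]$.
\end{corollary}

\begin{remark}
We expect uniqueness for the monochromatic random wave at every level and in every dimension, and we do not prove this. Two cases remain open. One is that of the levels $\ell\geq0$ in low dimensions, including the nodal set in $\R^3$. The other is that of the jumps of $\theta$, if there are any, outside the range of Theorem~\ref{thm:high}(i).
\end{remark}

Theorems~\ref{thm:main} and \ref{thm:wave} keep two ingredients of \cite{Sev}: the Burton--Keane count, and the merging of components by a Cameron--Martin shift. The new difficulty is that our shifts change sign, so they may cut the very paths that they should join. For Theorem~\ref{thm:main} we use a shift that is huge in a ball of radius $R$ and negligible outside the concentric ball of radius $R+R^{-3/4}$. Paths to infinity can be pushed out of the shell in between, except near a sparse set of almost critical points, and there we make the shift positive by interpolation. For Theorem~\ref{thm:wave} the shift approximates $f$ itself, multiplied by a slowly varying cutoff.

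Theorem~\ref{thm:high} uses no merging. Below the level $2\sqrt d$, the Hessian of $f$ has several positive eigenvalues outside a very rare set. Morse theory then shows that the excursion set is connected in every ball of suitable radius that avoids this set. The level $2\sqrt d$ plays the role of the threshold energy in spherical spin glasses \cite{ABC}.

\section{Preliminaries}\label{sec:prelim}

We write $B_R(x)$ for the open Euclidean ball, $B_R\coloneqq B_R(0)$ and $\jb x\coloneqq 1+|x|$. The \emph{spectrum} of a function is the support of its Fourier transform. We use the standard Gaussian inequalities (Borell--TIS, Dudley, Sudakov--Fernique, concentration) freely; see \cite{AT,Bog}.

The Cameron--Martin space $H$ of $f$ consists of the functions $h(x)=\int e^{ix\cdot\xi}u(\xi)\,d\mu(\xi)$ with $u\in L^2(\mu)$ Hermitian, and $\|h\|_H=\|u\|_{L^2(\mu)}$. For $h\in H$, the laws of $f$ and $f+h$ have the same null sets.

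Under I, the field is almost surely $C^3$. By Borell--TIS and Borel--Cantelli, almost surely, for all large integers $R$,
\begin{equation}\label{eq:sup}
|f|+|\nabla f|+\|\nabla^2f\|\leq\log R\quad\text{on }B_{3R}.
\end{equation}
Under I and II, a given $\ell$ is almost surely a regular value of $f$, by Bulinskaya's lemma. Each component of $\{f\geq\ell\}$ is then a manifold with boundary, and its interior is a component of $\{f>\ell\}$.

A \emph{ray} is a continuous map $\gamma:[0,\infty)\to\R^d$ with $|\gamma(t)|\to\infty$. Its \emph{tails} are the sets $\gamma([t,\infty))$, and a set \emph{carries} $\gamma$ if it contains a tail of $\gamma$. At a regular level, every unbounded component carries a ray. Two rays are \emph{linked in} $A\subset\R^d$ if, for every $n$, some path in $A\setminus B_n$ joins a point of one to a point of the other.

We take two facts from \cite{Sev}. Neither of them uses assumption III.

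\begin{lemma}\label{lem:Sev}
Assume \textup{I} and \textup{II}, and fix $\ell$. The following hold almost surely.
\begin{itemize}
\item[(i)] Among any three rays carried by one component of $\{f\geq\ell\}$, two are linked in $\{f\geq\ell\}$.
\item[(ii)] If $\{f\geq\ell\}$ and $\{f\leq\ell\}$ each have at most one unbounded component, then so does $\{f=\ell\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal C_x$ be the component of $x$ in $\{f\geq\ell\}$. Call $x$ an $(R,K)$-trifurcation if $\mathcal C_x\setminus B_R(x)$ has at least three unbounded components, and all its components are connected to $x$ within $\mathcal C_x\cap B_K(x)$. The Burton--Keane count in the proof of \cite[Proposition~3.2]{Sev} bounds the number of such points in $4K\Z^d\cap B_{L-2K}$ by the number of components of $\{f\geq\ell\}\cap\partial B_L$. The latter has mean $O(L^{d-1})$ by \cite[Lemma~2.1]{Sev}. Hence a given point is almost surely not a trifurcation.

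Suppose that (i) fails for some component, and let $x$ be a rational point in it. For a large integer $R$, the set $\mathcal C_x\setminus B_R(x)$ has at least three unbounded components. It has finitely many components in all, since each meets $\partial B_R(x)$. So $x$ is an $(R,K)$-trifurcation for some integer $K$, which has probability zero.

Part (ii) is the Jordan--Brouwer argument in the proof of \cite[Corollary~1.2]{Sev}.
\end{proof}

Since $-f$ has the law of $f$, part (ii) reduces our uniqueness statements for level sets to those for excursion sets. We also use the Phragm\'en--Brouwer property of $\R^d$ \cite[Chapter~II]{Wil}: if a closed set separates two points, then one of its components does. As $d\geq2$, it has the following consequence.
\begin{equation}\label{eq:PB}
\text{A closed set that separates two unbounded connected sets has an unbounded component.}
\end{equation}

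We now give a version of the Burton--Keane argument that allows shifts of either sign, chosen after seeing $f$. Fix $\ell\in\R$ and $\alpha\geq0$. For a continuous function $g$ and $c>0$, put
$$E_c(g)\coloneqq\{x:g(x)\geq\ell+c\jb x^{-\alpha}\}.$$
A ray is \emph{firm} for $g$ if it is carried by some $E_c(g)$. Two firm rays are \emph{equivalent} if they are linked in some $E_c(g)$. This is an equivalence relation, and equivalent rays are carried by the same component of $\{g>\ell\}$. Let
$$H_\alpha\coloneqq\{h\in H:\jb x^\alpha h(x)\to0\text{ as }|x|\to\infty\}.$$
If $h\in H_\alpha$, then $E_c(g)\setminus B_n\subset E_{c/2}(g+h)$ for large $n$, and the same holds with $g$ and $g+h$ exchanged. So $g$ and $g+h$ have the same firm rays and the same equivalence classes.

\begin{proposition}\label{prop:crit}
Suppose that the following hold almost surely.
\begin{itemize}
\item[(a)] Every unbounded component of $\{f\geq\ell\}$ carries a firm ray, and none carries three pairwise inequivalent firm rays.
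\item[(b)] For any three firm rays, not necessarily distinct, there is $h\in H_\alpha$ such that one component of $\{f+h>\ell\}$ carries all three.
\end{itemize}
Then $\{f\geq\ell\}$ almost surely has at most one unbounded component.
\end{proposition}

\begin{proof}
Let $\mathcal D\ni0$ be a countable subset of $H_\alpha$ that is dense for the norm $\sup_x\jb x^\alpha|h(x)|$. In (b), three tails and two paths joining them form a connected subset of some $E_c(f+h)$. Hence $h$ can be taken in $\mathcal D$. By the Cameron--Martin theorem, almost surely (a) holds for all the functions $f+h$, $h\in\mathcal D$.

If there were three pairwise inequivalent firm rays, then (b) would contradict (a) for one of these functions. So there are at most two classes. By (b) again, there is $h\in\mathcal D$ such that all firm rays are carried by one component of $\{f+h\geq\ell\}$; if there are no firm rays, take $h=0$. By (a), this set has at most one unbounded component.

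As $\mathcal D$ is countable, some fixed $h\in\mathcal D$ has this property with positive probability. By the Cameron--Martin theorem, $\{f\geq\ell\}$ has at most one unbounded component with positive probability. By ergodicity, this probability is one.
\end{proof}

\section{Proof of uniqueness under assumption III$'$}\label{sec:main}

In this section we assume I and III$'$, fix $\ell$, and verify the hypotheses of Proposition~\ref{prop:crit} with $\alpha\coloneqq2d+5$.

The ball in III$'$ contains two linearly independent vectors. After a linear change of variables, we may take them to be $e_1$ and $e_2$. As $\rho$ is even, there is $a>0$ such that $1/\rho$ is integrable on the union $\Omega$ of the four closed balls of radius $2a$ centered at $\pm e_1,\pm e_2$. Every real Schwartz function $h$ with spectrum in $\Omega$ satisfies
\begin{equation}\label{eq:H}
h\in H_\alpha\quad\text{and}\quad\|h\|_H\leq C\|h\|_{L^1}.
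\end{equation}
Indeed, take $u=0$ on a symmetric Lebesgue-null set that supports the singular part of $\mu$, and $u=(2\pi)^{-d}\hat h/\rho$ elsewhere.

We fix an even Schwartz function $\chi\geq0$ with $\chi(0)=1$ and spectrum in $B_a$. For instance, take a multiple of the squared Fourier transform of an even bump function supported in $B_{a/2}$.

We first show that almost critical points are sparse, by a volume argument of the kind used in \cite{NS}. Set
$$\nu(x)\coloneqq|f(x)-\ell|+|\nabla f(x)|,\qquad Z_R\coloneqq\{x\in B_{2R}:\nu(x)\leq R^{-1/4}\},$$
$$N\coloneqq4d+16,\qquad\beta\coloneqq\frac1{2N^2(d+1)},\qquad\eta\coloneqq\frac\beta{2N}.$$

\begin{lemma}\label{lem:sparse}
Almost surely, for all large integers $R$:
\begin{itemize}
\item[(i)] $\nu>R^{-(d+2)}$ on $B_{2R}$;
\item[(ii)] for every $y\in\R^d$, the set $Z_R\cap B_{R^\eta}(y)$ is covered by at most $N$ balls of radius $R^{-\beta}$ centered in it.
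\end{itemize}
\end{lemma}

\begin{proof}
By Borel--Cantelli, it suffices to find a summable bound on the probability that \eqref{eq:sup} holds while (i) or (ii) fails. Under \eqref{eq:sup}, the function $\nu$ is $(\log R)$-Lipschitz on $B_{3R}$. So if $x\in B_{2R}$ and $\nu(x)\leq\delta\leq1$, then $\nu\leq2\delta$ on $B_{\delta/\log R}(x)$.

Take $\delta=R^{-(d+2)}$. If (i) fails, then $\{\nu\leq2\delta\}\cap B_{3R}$ has volume at least $c(\delta/\log R)^d$. By II, its mean volume is at most $CR^d\delta^{d+1}$. Markov's inequality gives the bound $CR^{-2}(\log R)^d$.

For (ii), let $z^1,\dots,z^N$ be points at mutual distances at least $s\in(0,1]$, and put $V(g)\coloneqq(g(z^j),\nabla g(z^j))_{j\leq N}$. Given $j$ and $(b,v)\in\R\times\R^d$, define
$$Q(x)\coloneqq\prod_{i\neq j}\frac{|x-z^i|^2}{|z^j-z^i|^2},\qquad h(x)\coloneqq\big(b+(v-b\nabla Q(z^j))\cdot(x-z^j)\big)\,Q(x)\,\chi(x-z^j)\cos(x_1-z^j_1).$$
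Then $(h,\nabla h)$ equals $(b,v)$ at $z^j$ and vanishes at the other points. We have $|\nabla Q(z^j)|\leq2N/s$ and $Q(x)\leq(1+|x-z^j|/s)^{2N-2}$, so \eqref{eq:H} gives $\|h\|_H\leq Cs^{-2N}|(b,v)|$. Summing over $j$, we see that every unit vector $w\in\R^{N(d+1)}$ equals $V(h)$ for some $h$ with $\|h\|_H\leq Cs^{-2N}$. Therefore
$$1=w\cdot V(h)\leq Cs^{-2N}\Var(w\cdot V(f))^{1/2}.$$
It follows that $V(f)$ has a density bounded by $Cs^{-2N^2(d+1)}=Cs^{-1/\beta}$.

Now take $\delta=R^{-1/4}$. If (ii) fails at $y$, then a maximal $R^{-\beta}$-separated subset of $Z_R\cap B_{R^\eta}(y)$ has more than $N$ points. Consider the set of $N$-tuples of points of $\{\nu\leq2\delta\}\cap B_{3R}$ whose mutual distances lie in $[R^{-\beta}/2,3R^\eta]$. Its volume is then at least $c(\delta/\log R)^{dN}$. By the density bound, its mean volume is at most $CR^{d+dN\eta+1}\delta^{(d+1)N}$. Markov's inequality gives the bound
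$$C(\log R)^{dN}R^{d+dN\eta+1-N/4}\leq CR^{-2}.\qedhere$$
\end{proof}

From now on we fix a realization for which \eqref{eq:sup} and the conclusions of Lemmas~\ref{lem:Sev} and \ref{lem:sparse} hold. Constants may depend on this realization, but not on $R$.

\begin{lemma}\label{lem:a}
Hypothesis \textup{(a)} of Proposition~\ref{prop:crit} holds.
\end{lemma}

\begin{proof}
By \eqref{eq:sup}, there is $c_0>0$ such that $\zeta(x)\coloneqq c_0\jb x^{-1/8}$ satisfies
$$\zeta(x)\sup_{B_1(x)}\big(1+|\nabla f|+\|\nabla^2f\|\big)\leq1\quad\text{for all }x.$$
Let $\Phi(x)\coloneqq x+\zeta(x)\nabla f(x)$. This map is continuous and moves points by at most $1$. By Taylor's formula, $f\geq f(x)$ on the segment $[x,\Phi(x)]$, and $f(\Phi(x))\geq f(x)+\frac12\zeta(x)|\nabla f(x)|^2$. Hence
\begin{equation}\label{eq:push}
f(\Phi(x))-\ell\geq\tfrac18\zeta(x)\min\{\nu(x),1\}^2\quad\text{whenever }f(x)\geq\ell.
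\end{equation}
Lemma~\ref{lem:sparse}(i) gives $\nu(x)\geq c\jb x^{-(d+2)}$. So there is $c_1>0$ with
\begin{equation}\label{eq:c1}
\Phi(\{f\geq\ell\})\subset E_{c_1}(f).
\end{equation}
Thus, if a component of $\{f\geq\ell\}$ carries $\gamma$, it also carries the firm ray $\Phi\circ\gamma$.

Next, two firm rays that are linked in $\{f\geq\ell\}$ are equivalent. To see this, apply $\Phi$ to the linking paths, and add the segments $[x,\Phi(x)]$ at their endpoints. Lemma~\ref{lem:Sev}(i) now completes the proof.
\end{proof}

\begin{proposition}\label{prop:b}
Hypothesis \textup{(b)} of Proposition~\ref{prop:crit} holds.
\end{proposition}

\begin{proof}
A firm ray $\gamma$ is equivalent to $\Phi\circ\gamma$. We may therefore assume that the three rays $\gamma_1,\gamma_2,\gamma_3$ lie in $\Phi(\{f\geq\ell\})$. Let $R$ be a large integer, and put
$$\tau\coloneqq R^{-3/4},\qquad m\coloneqq R^{-2/3}.$$
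Let $x^i\in\partial B_R$ be the last point of $\gamma_i$ in $\overline{B_R}$, and let $\gamma_i'$ be the tail starting there. We will join the rays through the set
$$P\coloneqq\overline{B_R}\cap\Big(\{x_2=0\}\cup\bigcup_{i=1}^3\{x_1=x^i_1\}\Big).$$
This set contains each $x^i$. It is connected, because its four pieces are convex and the piece in $\{x_1=x_1^i\}$ meets the piece in $\{x_2=0\}$ at $x_1^ie_1$.

\medskip\noindent\emph{Step 1: clearing a thin shell.} For $|x|\geq R$, define
$$\Psi(x)\coloneqq x+\vartheta(x)\,(R+\tau-|x|)_+\frac x{|x|},\qquad\vartheta(x)\coloneqq\min\Big\{1,\Big(\frac{f(x)-\ell}m-1\Big)_+\Big\}.$$
Let $\Gamma_i\coloneqq[x^i,\Psi(x^i)]\cup\Psi(\gamma_i')$. This connected set contains $x^i$ and carries $\gamma_i$. If $\Psi(x)\neq x$, then $f(x)\geq\ell+m$, so $f\geq\ell+m-\tau\log R\geq\ell+m/2$ on $[x,\Psi(x)]$. Together with \eqref{eq:c1}, this gives, for large $R$,
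\begin{equation}\label{eq:Gamma}
\Gamma_i\subset E_{c_1}(f).
\end{equation}
Suppose that $x\in\gamma_i'$ and $\Psi(x)\in B_{R+\tau}$. Then $\vartheta(x)<1$, that is, $f(x)<\ell+2m$. Write $x=\Phi(z)$ with $f(z)\geq\ell$. By \eqref{eq:push}, $\min\{\nu(z),1\}^2\leq CR^{1/8-2/3}$, which is less than $R^{-1/2}$ for large $R$. Hence $z\in Z_R$ and $|x-z|\leq R^{-1/4}$. We conclude that
\begin{equation}\label{eq:near}
\text{every point of }\Gamma_i\cap B_{R+\tau}\text{ is within distance }R^{-\beta}\text{ of }Z_R\cup\{x^i\}.
\end{equation}

\medskip\noindent\emph{Step 2: choosing the sign.} Let $K\coloneqq P\cup\bigcup_i(\Gamma_i\cap B_{R+\tau})$. We construct a real Schwartz function $p$, with spectrum in the balls of radius $a$ around $\pm e_1,\pm e_2$, such that
\begin{equation}\label{eq:p}
p\geq1\text{ on }K\qquad\text{and}\qquad|p(x)|\leq R^C\jb x^{-\alpha}\text{ on }\R^d.
\end{equation}

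We first work near a point $y\in B_{2R}$. Let $t_1,\dots,t_n$ list the first coordinates of the centers in Lemma~\ref{lem:sparse}(ii), together with those $x_1^i$ that satisfy $|x^i_1-y_1|\leq R^\eta$. Thus $n\leq N+3$. Put $w_y(t)\coloneqq\prod_{j\leq n}(t-t_j)$.

Let $x\in K\cap B_{R^\eta/2}(y)$. By \eqref{eq:near} and the definition of $P$, either $x_2=0$, or $|x_1-t_j|\leq2R^{-\beta}$ for some $j$. Since $(N+2)\eta<\beta$, we get for large $R$
\begin{equation}\label{eq:alt}
x_2=0\qquad\text{or}\qquad|w_y(x_1)|\leq2R^{-\beta}(2R^\eta)^{N+2}\leq\tfrac12.
\end{equation}
Let $T$ be the Hermite interpolation polynomial of $e^{-it}$ at the nodes $t_1,t_1,\dots,t_n,t_n$, with $T=0$ if $n=0$. The Hermite--Genocchi formula gives $|e^{-it}-T(t)|\leq w_y(t)^2/(2n)!$ for real $t$. So $q_y(t)\coloneqq\operatorname{Re}(T(t)e^{it})$ satisfies $|q_y-1|\leq w_y^2$. Define
$$p_y(x)\coloneqq q_y(x_1)\big(\tfrac12+x_2^2\big)+\big(\tfrac12+w_y(x_1)^2\big)\cos x_2.$$
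With $u=w_y(x_1)^2$ and $v=x_2^2$, we have
$$p_y(x)\geq(1-u)(\tfrac12+v)+(\tfrac12+u)(1-v)=1+\tfrac12(u+v)-2uv.$$
This is at least $1$ when $\min\{u,v\}\leq\frac14$. By \eqref{eq:alt}, $p_y\geq1$ on $K\cap B_{R^\eta/2}(y)$. Also, $|p_y(x)|\leq C(R+|x|)^{2N+8}$ for all $x$.

Now fix $s>0$ such that $\chi\geq\frac12$ on $B_{s\sqrt d}$, and set
$$p(x)\coloneqq4\sum_{y\in s\Z^d\cap B_{2R}}\chi(x-y)\,p_y(x).$$
Each $p_y$ is a combination of $e^{\pm ix_1}$ and $e^{\pm ix_2}$ with polynomial coefficients. So $p$ is a Schwartz function with the required spectrum. The upper bound in \eqref{eq:p} follows from the rapid decay of $\chi$. For $x\in K$, the terms with $|x-y|<R^\eta/2$ are non-negative, and the nearest lattice point contributes at least $2$ to $p(x)$. The remaining terms sum to $o(1)$, uniformly in $x\in K$, again by the rapid decay of $\chi$. This proves \eqref{eq:p}.

\medskip\noindent\emph{Step 3: a sharp window.} We use the radial form of the Dolph--Chebyshev window of antenna theory \cite{vdM},
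$$W(x)\coloneqq\cos\Big(a\sqrt{x_1^2+\dots+x_d^2-(R+\tau)^2}\Big).$$
This is an entire function. Every complex vector $w$ satisfies $|\operatorname{Im}(\sum_jw_j^2)^{1/2}|\leq|\operatorname{Im}w|$. Taking $w=(z,i(R+\tau))$ gives $|W(z)|\leq e^{a(R+\tau)}e^{a|\operatorname{Im}z|}$ on $\mathbb C^d$. By the Paley--Wiener--Schwartz theorem, $W$ has spectrum in $\overline{B_a}$. By Cauchy's estimates, each of its derivatives is bounded on $\R^d$. Moreover,
$$|W|\leq1\text{ outside }B_{R+\tau},\qquad W\geq1\text{ on }B_{R+\tau},\qquad W\geq\cosh(a\sqrt{2R\tau})\geq\tfrac12e^{aR^{1/8}}\text{ on }\overline{B_R}.$$

Let $h\coloneqq e^{-R^{1/9}}Wp$. It is a real Schwartz function with spectrum in $\Omega$, so $h\in H_\alpha$. For large $R$, the following hold.
\begin{itemize}
\item On $P$, we have $h\geq\frac12e^{aR^{1/8}-R^{1/9}}>|\ell|+\log R$.
\item On $\Gamma_i\cap B_{R+\tau}$, we have $h>0$.
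\item Outside $B_{R+\tau}$, we have $|h(x)|\leq e^{-R^{1/9}}R^C\jb x^{-\alpha}<c_1\jb x^{-\alpha}$.
\end{itemize}
By \eqref{eq:sup} and \eqref{eq:Gamma}, $f+h>\ell$ on the connected set $P\cup\Gamma_1\cup\Gamma_2\cup\Gamma_3$, which carries the three rays.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For excursion sets, combine Proposition~\ref{prop:crit}, Lemma~\ref{lem:a} and Proposition~\ref{prop:b}. For level sets, apply Lemma~\ref{lem:Sev}(ii).
\end{proof}

We end the section with the counterexample, which is similar in spirit to the additive fields of \cite{Mui}.

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Let $g$, $u_j$, $v_j$ ($j<d$) be independent centered stationary Gaussian processes on $\R$ with covariance $e^{-t^2/2}$. The field can be realized as
$$f(x)=g(x_d)+\frac1{\sqrt d}\sum_{j<d}\big(u_j(x_d)\cos x_j+v_j(x_d)\sin x_j\big).$$
Assumption I is clear. The spectral measure has Gaussian densities on the lines $\R e_d$ and $\pm e_j+\R e_d$, $j<d$. It has no atoms, so $f$ is ergodic. Its support spans $\R^d$, so II holds.

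Let $S\coloneqq\sum_j(|u_j|+|v_j|)$ and let $n$ be a positive integer. By the ergodic theorem, each of the inequalities $g(t)-S(t)>n$ and $g(t)+S(t)<-n$ almost surely holds for arbitrarily large $t$. So there are infinitely many hyperplanes $\{x_d=t\}$ on which, alternately, $f>n$ and $f<-n$. This proves the claim for $\{f\geq\ell\}$ when $|\ell|\leq n$. The claim for $\{f=\ell\}$ follows by applying \eqref{eq:PB} to the part of $\{f=\ell\}$ between two consecutive hyperplanes.
\end{proof}

\section{Proof of uniqueness for the random wave at continuity levels}\label{sec:wave}

From now on $f$ is the monochromatic random wave, which satisfies I and II. We will apply Proposition~\ref{prop:crit} with $\alpha=0$. Every $h\in H$ is a uniform limit of linear combinations of translates of $\kappa$, and $\kappa$ vanishes at infinity. Hence $H_0=H$. Our shifts come from the following logarithmic cutoff.

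\begin{lemma}\label{lem:cutoff}
Almost surely, for all $\delta,R>0$ there are $h\in H$ and $\phi:\R^d\to[0,1]$ such that $\phi=1$ on $B_R$ and $\sup_{\R^d}|h-\phi f|\leq\delta$.
\end{lemma}

\begin{proof}
Expand $f$ in spherical harmonics, as $f=\sum_{n\geq0}f_n$ with
$$f_n(r\omega)=c_d\,r^{1-d/2}J_{n+d/2-1}(r)\sum_{j\leq D_n}\xi_{n,j}Y_{n,j}(\omega).$$
Here the $\xi_{n,j}$ are independent standard Gaussians, $(Y_{n,j})_j$ is an $L^2(\sigma)$-orthonormal basis of the spherical harmonics of degree $n$, and $D_n\leq C(1+n)^{d-2}$. Each $f_n$ belongs to $H$. Its variance at radius $r$ is $v_n(r)=c_d^2D_nr^{2-d}J_{n+d/2-1}(r)^2$. For all $r,t\geq0$,
\begin{equation}\label{eq:v}
\sum_nv_n(r)=1,\qquad\sum_nn^2v_n(r)\leq r^2,\qquad\sum_{n\leq t}v_n(r)\leq C\,\frac{1+t}{1+r}.
\end{equation}
For the second bound, note that $\sum_nn(n+d-2)v_n(r)$ is the mean square of the spherical gradient of $\omega\mapsto f(r\omega)$, and that $\E|\nabla f|^2=1$. The third bound is trivial for $r<2t+d$. For larger $r$ it follows from the estimate $J_\nu(r)^2\leq C/r$, valid for $r\geq2\nu$ \cite[Section~13.74]{Wat}.

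By \eqref{eq:v}, the mass that $(v_n(r))_n$ gives to $\{n:|\log\frac{1+n}{1+r}|>t\}$ is at most $Ce^{-t}$. Hence
\begin{equation}\label{eq:log}
\sum_nv_n(r)\Big(\log\frac{1+n}{1+r}\Big)^2\leq C\quad\text{for all }r\geq0.
\end{equation}
For an integer $k\geq1$, let $\phi_k(t)\coloneqq\min\{1,(2-k^{-1}\log(1+t))_+\}$. This function equals $1$ for $t\leq e^k-1$ and $0$ for $t\geq e^{2k}$. Put
$$h_k\coloneqq\sum_n\phi_k(n)f_n\in H,\qquad g_k(x)\coloneqq h_k(x)-\phi_k(|x|)f(x).$$
With $r=|x|$, we have $\Var g_k(x)=\sum_n(\phi_k(n)-\phi_k(r))^2v_n(r)$. By \eqref{eq:log} this is at most $C/k^2$ for all $x$. By \eqref{eq:v} it is at most $C|x|^{-1/2}$ for $|x|\geq e^{4k}$.

The $f_n$ are independent, so the increments of $h_k$ have no larger variance than those of $f$. It follows that $\Var(g_k(x)-g_k(y))\leq9|x-y|^2$. By Dudley's bound, $\E\sup_Q|g_k|\to0$ as $k\to\infty$, uniformly over unit cubes $Q$. Borell--TIS and a union bound now give, for large $k$,
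$$\P\Big[\sup_{\R^d}|g_k|>\delta\Big]\leq Ce^{4dk}e^{-c\delta^2k^2}+C\sum_{z\in\Z^d,\ |z|\geq e^{4k}}e^{-c\delta^2|z|^{1/2}}.$$
This is summable in $k$, so $\sup|g_k|\to0$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wave}]
We first check (a), using the continuity of $\theta$ as in \cite{vdBK}. Let $T_x$ be the supremum of the levels $t$ such that $x$ lies in an unbounded component of $\{f\geq t\}$. As $\theta$ is continuous at $\ell$, almost surely $T_x\neq\ell$ for all rational $x$. Every unbounded component of $\{f\geq\ell\}$ contains a rational point $x$, and then $T_x>\ell$. So it contains an unbounded component of $\{f\geq t\}$ for some rational $t>\ell$, and hence carries a firm ray.

If one component carries three firm rays, their tails can be joined by paths in $\{f>\ell\}$. So they are carried by one component of $\{f\geq t\}$ for some rational $t>\ell$. By Lemma~\ref{lem:Sev}(i) at level $t$, two of them are equivalent. This proves (a).

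For (b), take three firm rays, with tails contained in $\{f\geq t\}$ for some $t>\ell$.

In case (i), we may assume $t<0$. Apply Lemma~\ref{lem:cutoff} with $\delta<t-\ell$ and with a ball $B_R$ that meets the three tails. On the union of $B_R$ and the tails,
$$f-h\geq(1-\phi)f-\delta\geq t-\delta>\ell.$$

In case (ii), the tails lie in the same component of $\{f\geq0\}$, and hence of $\{f>0\}$. Join them by two paths, on which $f\geq s$ for some $s>0$, and put $\lambda\coloneqq t/s$. Apply Lemma~\ref{lem:cutoff} with $\lambda\delta<t-\ell$ and with $B_R$ containing these paths. On the union of the paths and the tails,
$$f+\lambda h\geq(1+\lambda\phi)f-\lambda\delta\geq t-\lambda\delta>\ell.$$

In both cases (b) holds, and Proposition~\ref{prop:crit} applies.
\end{proof}

\section{Proof of uniqueness for the random wave in high dimensions}\label{sec:high}

In this section $d$ is large, and constants do not depend on $d$. The eigenvalues of a symmetric matrix are denoted by $\lambda_1\geq\lambda_2\geq\cdots$. We start with a deterministic criterion for connectedness.

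\begin{lemma}\label{lem:Morse}
Let $B\subset\R^d$ be a closed ball of radius $r$, and let $g$ be a smooth function. Suppose that $\lambda_3(\nabla^2g)>|\nabla g|/r$ on $\{g\leq\ell\}\cap B$. Then $\{g\geq\ell\}\cap B$ is non-empty and connected.
\end{lemma}

\begin{proof}
Assume first that $g$ is generic: $g$ and $g|_{\partial B}$ are Morse functions, $\nabla g\neq0$ on $\partial B$, and all critical values are distinct and differ from $\ell$. We use Morse theory for manifolds with boundary \cite{Bra}. As $t$ decreases, the homotopy type of $\{g\geq t\}\cap B$ changes only at critical points of $g$, and at critical points of $g|_{\partial B}$ where $\nabla g$ points outwards. Each change attaches a cell whose dimension is the number of positive eigenvalues of the corresponding Hessian.

Below the level $\ell$, this number is at least $3$ at interior critical points. At a boundary critical point with tangent space $T$, the Hessian of $g|_{\partial B}$ is $\nabla^2g|_T-(|\nabla g|/r)\,\mathrm{Id}$. By interlacing, $\lambda_2(\nabla^2g|_T)\geq\lambda_3(\nabla^2g)$, so this Hessian has at least $2$ positive eigenvalues. Thus, up to homotopy, $B$ is obtained from $\{g\geq\ell\}\cap B$ by attaching cells of dimension at least $2$. Such cells do not change the number of components, which is therefore one.

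In general, choose generic functions $g_j$ with $\|g_j-g-2\cdot4^{-j}\|_{C^2(B)}\leq4^{-j}$. They decrease to $g$ on $B$, and by compactness they satisfy the hypothesis for large $j$. So $\{g\geq\ell\}\cap B$ is a decreasing intersection of non-empty compact connected sets.
\end{proof}

To control the set where the hypothesis of Lemma~\ref{lem:Morse} fails, consider
$$X(x)\coloneqq(f(x),\nabla f(x),M(x)),\qquad M(x)\coloneqq d\,\nabla^2f(x)+f(x)\,\mathrm{Id}.$$
This vector lives in the Euclidean space $\mathcal V\coloneqq\R\times\R^d\times\mathrm{Sym}_d$, where matrices have the Hilbert--Schmidt norm. For $w=(b,v,A)\in\mathcal V$, put $P_w(\omega)\coloneqq b+iv\cdot\omega+\tr A-d\,\omega\cdot A\omega$. Then
\begin{equation}\label{eq:cov}
\E\big[(w\cdot X(x))(w'\cdot X(y))\big]=\int P_w\overline{P_{w'}}\,e^{i(x-y)\cdot\omega}\,d\sigma(\omega),
\end{equation}
and $|P_w|\leq3d|w|$ on the sphere.

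For traceless $A$ we have $\int(\omega\cdot A\omega)^2d\sigma=2\|A\|^2/(d(d+2))$. So the three entries of $X(x)$ are independent, $\Cov X(x)\leq2\,\mathrm{Id}$, and
\begin{equation}\label{eq:GOE}
M(x)\overset{\text{law}}=\sqrt{\tfrac d{d+2}}\,\Big(G-\tfrac{\tr G}d\,\mathrm{Id}\Big),
\end{equation}
where $G$ is a GOE matrix with off-diagonal variance $1$. We also have, in operator norm,
\begin{equation}\label{eq:decay}
\|\Cov(X(x),X(y))\|\leq Cd^{5/2}/|x-y|.
\end{equation}
To see this, take unit vectors $w,w'$ in \eqref{eq:cov} and condition on $t=\omega\cdot(x-y)/|x-y|$. The conditional mean of $P_w\overline{P_{w'}}$ is a polynomial in $t$ of degree at most $4$, bounded by $9d^2$ on $[-1,1]$. The density of $t$ is unimodal, bounded by $\sqrt d$, and zero at $\pm1$. Their product has total variation at most $Cd^{5/2}$, and one integration by parts gives \eqref{eq:decay}.

For a compact set $K\subset\R^d$, let $\widehat K$ be the complement of the unbounded component of $\R^d\setminus K$. The next proof uses embedded binary trees, as in R\'ath \cite{Rath}.

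\begin{lemma}\label{lem:rare}
There is $C_0<\infty$ such that the following holds for large $d$. Let $\mathcal K\subset\mathcal V$ be a non-empty closed set with
$$u\coloneqq\E\dist(X(0),\mathcal K)\geq C_0\sqrt{d\log d}.$$
Let $\mathcal B\coloneqq\{x:X(x)\in\mathcal K\}$ and $\mathcal B^+\coloneqq\{x:\dist(x,\mathcal B)\leq2d^2\}$. Then almost surely every component $K$ of $\mathcal B^+$ is bounded, and every point of $\R^d$ belongs to only finitely many of the sets $\widehat K$.
\end{lemma}

\begin{proof}
Put $L_k\coloneqq10^kd^3$, $s\coloneqq d^{-4}$ and $\Lambda\coloneqq d^{-5}\Z^d$. Every point of $\R^d$ is within distance $s$ of $\Lambda$.

A \emph{$0$-tree rooted at} $z\in\Lambda$ is the set $\{z\}$. A \emph{$k$-tree rooted at} $z$ is the union of a $(k-1)$-tree rooted at $z$ and a $(k-1)$-tree rooted at some $z'\in\Lambda$ with $L_k\leq|z-z'|\leq2L_k$. A $k$-tree lies within distance $\frac{20}9L_k$ of its root, so its two halves are at distance at least $\frac59L_k$ from each other. In particular it has $2^k$ points. The number $n_k$ of $k$-trees with a given root satisfies $n_k\leq(5L_kd^5)^dn_{k-1}^2$. Hence
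\begin{equation}\label{eq:entropy}
n_k\leq\exp(C2^kd\log d).
\end{equation}

Fix a $k$-tree $T$, and consider
$$F\coloneqq\sum_{z\in T}\ \min_{|x-z|\leq s}\dist(X(x),\mathcal K).$$
In an orthonormal basis of $\mathcal V$, the field $X$ has at most $2d^2$ coordinates. By \eqref{eq:cov}, the increments of each have standard deviation at most $3d|x-y|$. Sudakov--Fernique gives $\E\max_{|x|\leq s}|X(x)-X(0)|\leq12d^{7/2}s\leq1$. Hence $\E F\geq2^k(u-1)$.

Now choose any points $x_z$ with $|x_z-z|\leq s$, for $z\in T$. Seen from any one of them, the others split into groups of sizes $2^{j-1}$, $1\leq j\leq k$, with the $j$-th group at distance at least $L_j/2$. By \eqref{eq:decay}, the covariance matrix of $(X(x_z))_{z\in T}$ has norm at most
$$2+Cd^{5/2}\sum_{j\geq1}2^j/L_j\leq3.$$
So replacing $f$ by $f+h$, with $h\in H$, moves this vector by at most $\sqrt3\,\|h\|_H$. By Cauchy--Schwarz, it changes $F$ by at most $\sqrt{3\cdot2^k}\,\|h\|_H$. Gaussian concentration yields
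\begin{equation}\label{eq:energy}
\P[\text{every point of $T$ is within distance $s$ of }\mathcal B]=\P[F=0]\leq\exp\big(-2^k(u-1)^2/6\big).
\end{equation}

Let $K$ be a component of $\mathcal B^+$ with $\diam K\geq4L_k$. Call $z\in\Lambda$ \emph{marked} if it is within distance $s$ of $\mathcal B$ and within distance $3d^2$ of $K$. Every point of $K$ is within distance $3d^2$ of a marked point. If $z$ is marked and $1\leq j\leq k$, then by connectedness $K$ has a point at distance $\frac32L_j$ from $z$. So there is a marked $z'$ with $L_j\leq|z-z'|\leq2L_j$. By induction on $j$, every marked point is the root of a $k$-tree of marked points.

By \eqref{eq:entropy} and \eqref{eq:energy}, the probability that such a component meets $B_{L_{k+2}}$ is at most
$$(5L_{k+2}d^5)^d\exp\big(C2^kd\log d-2^k(u-1)^2/6\big)\leq e^{-2^k},$$
provided that $C_0$ is large. So almost surely, for all large $k$, every component that meets $B_{L_{k+2}}$ has diameter less than $4L_k$. In particular all components are bounded.

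Finally, fix $x$. If $x\in\widehat K$ and $4L_k\leq\diam K<4L_{k+1}$ with $k$ large, then $K\subset B_{L_{k+2}}$, which we have just excluded. So the components with $x\in\widehat K$ lie in a bounded region. There are finitely many of them, since each contains a ball of radius $2d^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
We apply Lemma~\ref{lem:rare} to
$$\mathcal K\coloneqq\big\{(b,v,A):\ |v|\geq d\ \text{ or }\ \lambda_3(A)\leq(2-\varepsilon/2)\sqrt d\big\}.$$
By \eqref{eq:GOE} and Wigner's semicircle law, there is $c_\varepsilon>0$ such that, with probability tending to one, $M(0)$ has at least $c_\varepsilon d+2$ eigenvalues above $(2-\varepsilon/4)\sqrt d$. By the Hoffman--Wielandt inequality, $M(0)$ is then at distance at least $\frac\varepsilon4\sqrt{c_\varepsilon}\,d$ from every $A$ with $\lambda_3(A)\leq(2-\varepsilon/2)\sqrt d$. Also, $|\nabla f(0)|\leq d/2$ with probability tending to one. Thus $u\geq c'_\varepsilon d$, and the lemma applies for $d\geq d_0(\varepsilon)$. We fix a realization for which its conclusion holds, and any $\ell\leq(2-\varepsilon)\sqrt d$.

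If $x\notin\mathcal B$ and $f(x)\leq\ell$, then
$$\lambda_3(\nabla^2f(x))=\frac{\lambda_3(M(x))-f(x)}d>\frac\varepsilon{2\sqrt d}>\frac1d>\frac{|\nabla f(x)|}{d^2}.$$
So for $y\notin\mathcal B^+$, Lemma~\ref{lem:Morse} applies to the closed balls of radii $d^2$ and $2d^2$ around $y$. Exactly one component $\mathcal C(y)$ of $\{f\geq\ell\}$ meets the larger ball, and it also meets the smaller one. It follows that $y\mapsto\mathcal C(y)$ is locally constant on the open set $\R^d\setminus\mathcal B^+$.

Let $U$ be the union of the sets $\widehat K$ over the components $K$ of $\mathcal B^+$. Any two of these sets are nested or disjoint, and by Lemma~\ref{lem:rare} each lies in a maximal one. The maximal ones form a locally finite family of disjoint compact sets. Hence $U$ contains no unbounded connected set.

Two points outside $U$ are not separated by any single component of $\mathcal B^+$. By the Phragm\'en--Brouwer property, they lie in the same component of $\R^d\setminus\mathcal B^+$. So $\mathcal C(y)$ is the same component $\mathcal C$ for all $y\notin U$. The set $U$ cannot contain the complement of a ball, so $\R^d\setminus U$ is unbounded, and therefore so is $\mathcal C$. Any unbounded component of $\{f\geq\ell\}$ contains a point $y\notin U$, and then it equals $\mathcal C(y)=\mathcal C$. This proves (i).

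For (ii), apply (i) to $f$ and to $-f$. Lemma~\ref{lem:Sev}(ii) gives uniqueness. As $\ell$ is almost surely a regular value, both $\{f>\ell\}$ and $\{f<\ell\}$ have an unbounded component, and \eqref{eq:PB} gives existence.

The lower bound in (iii) follows from (i), because at a regular level the unbounded component contains a rational point. The upper bound follows from Lemma~\ref{lem:rare} with $\mathcal K=\{(b,v,A):b\geq C_0\sqrt{d\log d}\}$.
\end{proof}

\end{document}
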